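\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\mathsf{space}}

\title{A short proof of the space bounds for online convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson and Yehudayoff determined how many real numbers a continuous
streaming algorithm must store in order to convolve its input with a fixed
power series $G(x)$. At time $t$, the answer is $\min\{t+1,d\}$ if $G$ is
rational of degree $d$, and $t+1$ if $G$ is irrational.

We give a short self-contained proof, which includes their finite time
horizons. A small buffer confuses two inputs, and the difference of these
inputs is the denominator of a rational approximation to $G$. Counting degrees
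shows that no such approximation exists. The proof uses no Hankel matrices and
quotes no theorem of topology; the two inputs are found by one integral over a
cube. For $1/\sqrt{(1-\lambda x)(1-\mu x)}$, the same argument improves their
finite-time bound from $t-4$ to the exact value $t+1$.
\end{abstract}

\maketitle

\section{Introduction}

In online convolution, numbers $z_0,z_1,\ldots$ arrive one at a time, and after
reading $z_t$ an algorithm must report $a_tz_0+\cdots+a_0z_t$ for a fixed
sequence~$a$. Storing the whole history always works. The question is when a
smaller buffer suffices.

For algorithms whose memory depends continuously on the input, Andersson and
Yehudayoff~\cite{AY} showed that the answer is governed by the degree of
$G(x)=\sum_k a_kx^k$ as a rational function. Their proof passes through Hankel
matrices. The Borsuk--Ulam theorem bounds the buffer size from below by the rank
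of a Hankel matrix. This rank is then found using Kronecker's theorem and a
compactness lemma. For square roots, they also use determinant evaluations of
Aigner~\cite{Aig} and Junod~\cite{Jun}. In a related model,
Xu~\cite[Theorem~3.2]{Xu} recently proved a Hankel-rank characterization of
continuous memory, with invariance of domain as the topological tool.

This note proves the bounds of~\cite{AY} without any of these results. We work
with $G$ itself, and from analysis we need only smooth approximation and Stokes'
formula on a cube. The full proof of the classification is in
Sections~\ref{sec:mech} and~\ref{sec:asym}.

\subsection{The model}

The definitions are those of~\cite{AY}. Fix $a\in\R^\N$, where
$\N=\{0,1,\ldots\}$, and let $T$ be the Toeplitz matrix with
$(Tz)_t=\sum_{i=0}^t a_{t-i}z_i$.

\begin{definition}[streaming algorithm]
An algorithm has buffer sizes $\beta(t)\in\N$ and states
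$s^{(t)}\in\R^{\beta(t)}$. Starting from $s^{(-1)}=0$, at time $t\in\N$ it moves
to
\[
  s^{(t)}=u^{(t)}(s^{(t-1)},z_t)
\]
and outputs the number $m^{(t)}(s^{(t)})$. The only condition on the maps
$u^{(t)},m^{(t)}$ is that each $s^{(t)}$ is a continuous function of
$(z_0,\ldots,z_t)$. The algorithm is correct up to time $\tau\le\infty$ if its
output equals $(Tz)_t$ for all inputs $z$ and all times $t\le\tau$.
\end{definition}

\begin{definition}[space complexity]
For $t\le\tau$, let $\cost_G(t;\tau)$ be the least value of
$\max_{0\le r\le t}\beta(r)$ among algorithms that are correct up to
time~$\tau$. Write $\cost_G(t)=\cost_G(t;\infty)$.
\end{definition}

The quantity $\cost_G(t;\tau)$ is non-decreasing in both arguments. The
algorithm that stores its entire input shows that
\begin{equation}\label{eq:trivial}
  \cost_G(t;\tau)\le t+1 .
\end{equation}

\subsection{Generating functions}

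All series are formal power series over $\R$. If $Z(x)=\sum_k z_kx^k$, then
$(Tz)_t$ is the coefficient of $x^t$ in $GZ$.

\begin{definition}
The series $G$ has degree at most $d$ if $QG=P$ for some polynomials with
$Q(0)\ne0$, $\deg Q\le d$ and $\deg P\le d-1$ $($where $\deg 0=-\infty)$. If
such a $d\in\N$ exists then $G$ is rational, and the least one is its degree.
Otherwise $G$ is irrational.
\end{definition}

The condition $Q(0)\neq0$ can be weakened to $Q\ne0$. Indeed, the largest power
of $x$ dividing $Q$ also divides $QG=P$, and cancelling it does not increase the
degrees. We use the definition in this form for the lower bounds.

\subsection{Results}

The first two theorems are the main results of~\cite{AY}.

\begin{theorem}\label{thm:rat}
Let $G$ be rational of degree $d$. Then $\cost_G(t;t+d-1)=t+1$ for $t<d$, and
$\cost_G(t)=d$ for $t\ge d$.
\end{theorem}

\begin{theorem}\label{thm:irr}
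Let $G$ be irrational. Then $\cost_G(t)=t+1$ for every $t\in\N$.
\end{theorem}

The third theorem covers both of their finite-time theorems for square roots.

\begin{theorem}\label{thm:sqrt}
Let $\lambda\ne\mu$ be real numbers and let
$G(x)=1/\sqrt{(1-\lambda x)(1-\mu x)}$. Then $\cost_G(t;2t)=t+1$ for every
$t\in\N$.
\end{theorem}

For $(\lambda,\mu)=(1,0)$ this is proved in~\cite{AY}. For
$0\le\mu<\lambda\le1$, the lower bound given there is $t-4$.

The ingredients of our proof are classical, and the contribution is the short
route through them. The principle that equal states have equal futures goes
back to Myhill and Nerode~\cite{Ner}, and is used in~\cite{AY,Xu}. The degree
count for Theorem~\ref{thm:rat} is the usual proof that Pad\'e approximants are
unique. The one for Theorem~\ref{thm:sqrt} is Liouville's argument for power
series (see~\cite{Mah}), which M\'erai and Winterhof~\cite[Theorem~1]{MW} used
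in the same way to bound the linear complexity of sequences over finite fields.
Andersson and Yehudayoff point out an analogy between their theorems and
Diophantine approximation; Lemma~\ref{lem:approx} turns this analogy into a
proof.

\subsection{Applications}

The series in Theorem~\ref{thm:sqrt} are used to generate correlated noise in
differential privacy. The case $1/\sqrt{1-x}$ arises in continual
counting~\cite{FHU}, and the two-parameter family arises in training with
momentum and weight decay~\cite{KL}. The theorem says that, during the first
half of a stream, an exact continuous implementation of these convolutions
cannot save even one number.

\section{A lower bound mechanism}\label{sec:mech}

All the lower bounds come from the following lemma. A congruence modulo
$x^\infty$ means equality.

\begin{lemma}[small buffer, good approximation]\label{lem:approx}
If $\cost_G(t;\tau)\le t$, then there are polynomials $A\ne0$ and $B$ such that
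\[
  \deg A\le t,\qquad \deg B\le t-1,\qquad AG\equiv B \pmod{x^{\tau+1}} .
\]
\end{lemma}

To prove it we need two inputs that lead to the same state. They are supplied
by a classical fact of dimension theory, which contains Brouwer's
non-embedding theorem~\cite{Bro} and is a form of Lebesgue's covering theorem.
The use of opposite faces is standard; see~\cite{Mug} for a combinatorial
treatment. We prove the fact by adapting the calculus proof of the no-retraction
theorem (see~\cite{Kan} and~\cite[Section~1]{Car}).

\begin{lemma}[opposite faces collide]\label{lem:cube}
If $k<n$ and $f:[0,1]^n\to\R^k$ is continuous, then $f$ takes the same value at
two points on opposite faces of the cube.
\end{lemma}

\begin{proof}
Let $C_j^0$ and $C_j^1$ be the faces of $C=[0,1]^n$ on which the $j$'th
coordinate is $0$ and $1$. Suppose that for every $j$, the compact sets
$f(C_j^0)$ and $f(C_j^1)$ are disjoint. A small uniform change of $f$ keeps them
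disjoint, so by Weierstrass approximation we may take $f$ to be a polynomial
map. Choose a smooth $g_j:\R^k\to\R$ that is $0$ on $f(C_j^0)$ and $1$ on
$f(C_j^1)$, for instance by mollifying the indicator of a small neighborhood of
the latter set. The smooth functions $h_j=g_j\circ f$ satisfy
\begin{equation}\label{eq:faces}
  h_j=0 \text{ on } C_j^0 \quad\text{and}\quad h_j=1 \text{ on } C_j^1
  \qquad (1\le j\le n).
\end{equation}

We claim that any smooth functions satisfying~\eqref{eq:faces} have
\begin{equation}\label{eq:one}
  \int_C dh_1\wedge\cdots\wedge dh_n=1 .
\end{equation}
For $n=1$ the integral is $h_1(1)-h_1(0)=1$. For $n>1$, Stokes' formula gives
\[
  \int_C dh_1\wedge\cdots\wedge dh_n
  =\int_{\partial C} h_1\,dh_2\wedge\cdots\wedge dh_n
  =\int_{C_1^1} dh_2\wedge\cdots\wedge dh_n .
\]
The second equality holds because $h_1=0$ on $C_1^0$, $h_1=1$ on $C_1^1$, and
along each of the other faces one of $h_2,\ldots,h_n$ is constant. The face
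$C_1^1$ is an $(n-1)$-cube with its standard orientation, and the restrictions
of $h_2,\ldots,h_n$ satisfy~\eqref{eq:faces} on it. So~\eqref{eq:one} follows by
induction.

The integrand in~\eqref{eq:one} is the Jacobian determinant of
$h=(h_1,\ldots,h_n)$. But $h$ factors smoothly through $\R^k$, so by the chain
rule its Jacobian matrix has rank at most $k<n$ everywhere. The integral is
therefore zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Take an algorithm with $\beta(t)\le t$ that is correct up to time~$\tau$. By
Lemma~\ref{lem:cube}, two distinct inputs $z,z'\in[0,1]^{t+1}$ lead to the same
state at time~$t$. Continue both inputs with zeros. From time $t$ on, the two
runs have the same states and hence the same outputs. So, for
\[
  A(x)=\sum_{i=0}^t (z_i-z_i')x^i\ne0,
\]
the coefficient of $x^r$ in $AG$ is zero whenever $t\le r\le\tau$. Let $B$ be
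the sum of the terms of $AG$ of degree less than~$t$.
\end{proof}

\section{Asymptotic complexity}\label{sec:asym}

\subsection*{Irrational functions}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
If $\cost_G(t)\le t$, then Lemma~\ref{lem:approx} gives $AG=B$ with $A\neq0$, so
$G$ is rational. The upper bound is~\eqref{eq:trivial}.
\end{proof}

\subsection*{Rational functions}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
If $d=0$ then $G=0$ and no buffer is needed, so let $d\ge1$. Write $QG=P$ with
$Q=1+\sum_{i=1}^d q_ix^i$ and $P=\sum_{i=0}^{d-1}p_ix^i$.

Let $t<d$, and suppose that $\cost_G(t;t+d-1)\le t$. With $A,B$ from
Lemma~\ref{lem:approx}, the polynomial
\[
  AP-BQ=Q\,(AG-B)
\]
has degree at most $t+d-1$ and is divisible by $x^{t+d}$, so it is zero. Thus
$AG=B$, and $G$ has degree at most $t<d$, a contradiction. Together
with~\eqref{eq:trivial}, this proves the first statement.

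For $t\ge d$, monotonicity gives $\cost_G(t)\ge\cost_G(d-1;2d-2)=d$. The
matching algorithm is the standard recursive filter (see~\cite{DMPST} for
rational $G$ in the streaming setting). Write $Z/Q=\sum_k w_kx^k$, and set
$w_k=0$ for $k<0$. Comparing coefficients in $Q\cdot(Z/Q)=Z$ and
$GZ=P\cdot(Z/Q)$ gives
\[
  w_r=z_r-\sum_{i=1}^d q_iw_{r-i},
  \qquad
  (Tz)_r=\sum_{i=0}^{d-1}p_iw_{r-i}.
\]
So the $d$ numbers $s^{(r)}=(w_r,\ldots,w_{r-d+1})$ can be updated linearly, and
they determine the output at time~$r$.
\end{proof}

\section{Finite time horizons}

For a square root, the degree count is applied after multiplying by the
conjugate.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $D=(1-\lambda x)(1-\mu x)$, so that $DG^2=1$. By symmetry we may assume that
$\lambda\ne0$. Suppose that $\cost_G(t;2t)\le t$. With $A,B$ from
Lemma~\ref{lem:approx}, the polynomial
\[
  A^2-DB^2=D\,(AG+B)(AG-B)
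\]
has degree at most $2t$ and is divisible by $x^{2t+1}$. Hence $A^2=DB^2$, and
both sides are non-zero. Since $1/\lambda$ is a simple root of $D$, the order of
vanishing at $1/\lambda$ is even on the left and odd on the right, a
contradiction. The upper bound is~\eqref{eq:trivial}.
\end{proof}

The Catalan series, which is the other irrational example in~\cite{AY}, also has
$\cost_G(t;2t)=t+1$. It satisfies $1-G+xG^2=0$, so the polynomials of
Lemma~\ref{lem:approx} would satisfy $A^2-AB+xB^2\equiv0\pmod{x^{2t+1}}$. The
left side has degree at most $2t$, so it is zero. Then $B\neq0$ and
$(2A-B)^2=(1-4x)B^2$, which is impossible by parity at $x=1/4$.

\section{Basic limitations}

The two observations below are not used in the proofs above.

\subsection{Topology cannot be avoided}

Suppose that $\varphi:\R^{t+1}\to\R^t$ were a continuous injection. An algorithm
could then store the whole history at every time other than~$t$, and store
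$\varphi(z_0,\ldots,z_t)$ at time~$t$. The maps $m^{(t)}$ and $u^{(t+1)}$ are
allowed to apply $\varphi^{-1}$, extended arbitrarily outside the image. This
would give $\cost_G(t)\le t$ for every~$G$. So any proof of
Theorem~\ref{thm:irr} also proves that no such $\varphi$ exists, which is the
only consequence of Lemma~\ref{lem:cube} that we used.

\subsection{Shorter horizons do not suffice}

For every $G$ and every $t\ge1$, we have $\cost_G(t;2t-1)\le t$. Before
time~$t$, store the history. At each time $r\ge t$, store the $t$ partial sums
$\sum_{i\le\min\{r,j\}}a_{j-i}z_i$ for $t\le j\le 2t-1$. For $r\le 2t-1$, the
sum with $j=r$ is the required output. Hence the horizon $2t$ in
Theorem~\ref{thm:sqrt} is the shortest possible.

\end{document}
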